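\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\size}{size}

\begin{document}

\title[$L^p$ estimates by affine approximation]{$L^p$ estimates for Palsson's singular integral operator by affine approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Palsson's $L^p$ estimates for the
trilinear operator obtained by dropping one average in Calder\'on's second
commutator. The operator is the commutator of a bilinear multiplier with a
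primitive $A$ of the first function. We expand that multiplier in wave packets
and, on each packet, compare $A$ with a chord. Only sums of the kind known from
the bilinear Hilbert transform remain, and the rough symbol is never decomposed.
The argument also extends the range of the target exponent from $p>\frac12$ to
$p>\frac25$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History}

For a Lipschitz function $A$, the Calder\'on commutators are the singular
integrals with kernels $(A(x)-A(y))^k/(x-y)^{k+1}$. Their boundedness on $L^p$,
$1<p<\infty$, is due to Calder\'on \cite{C} for $k=1$ and to Coifman and Meyer
\cite{CM} for $k\ge2$. The polynomial bounds in $k$ of Coifman, McIntosh and
Meyer \cite{CMM} gave the boundedness of the Cauchy integral on every Lipschitz
graph.

\subsection{Motivation}

A difference quotient of $A$ is an average of $A'$. The first commutator is
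therefore an average of bilinear Hilbert transforms, and these were bounded by
Lacey and Thiele \cite{LT1,LT2}. The second commutator contains two such
averages. Palsson \cite{P} kept one of them and studied
\[
T_\beta(f_1,f_2,f_3)(x)=p.v.\int_\R\Big(\int_0^1f_1(x+\alpha t)\,d\alpha\Big)
f_2(x+\beta t)f_3(x+t)\,\frac{dt}{t}.
\]

\subsection{Known estimates}

When $f_1\in L^\infty$, estimates for $T_\beta$ follow from the modulation
invariant $T(1)$ theorem of B\'enyi, Demeter, Nahmod, Thiele, Torres and
Villarroya \cite{BDNTTV}. Palsson \cite[Theorem 1.1]{P} proved Theorem
\ref{main} below under the additional assumption $p>\frac12$, and asked whether
one can go down to $\frac25$. We know of no other proof of his theorem. Recent
preprints treat the symmetric bilinear Hilbert transform for all $p>\frac12$
\cite{AG} and the trilinear Hilbert transform with slopes $1,2,3$ on $L^3$
\cite{O}. They concern particular slopes and are not used here.

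\subsection{Result}

\begin{theorem}\label{main}
Let $\beta\notin\{0,1\}$ and $1<p_1,p_2,p_3\le\infty$, and suppose that
\[
\frac1p:=\frac1{p_1}+\frac1{p_2}+\frac1{p_3}>0,\qquad
\frac1{p_2}+\frac1{p_3}<\frac32 .
\]
Then all Schwartz functions $f_1,f_2,f_3$ satisfy
\[
\|T_\beta(f_1,f_2,f_3)\|_p\le C_{\beta,p_1,p_2,p_3}
\|f_1\|_{p_1}\|f_2\|_{p_2}\|f_3\|_{p_3}.
\]
\end{theorem}

This contains Palsson's theorem, including the cases with infinite exponents.
Every $p\in(\frac25,\infty)$ occurs, so it also answers his question.

\subsection{Approach}

Following Muscalu's treatment of the first commutator \cite{M}, the proof in
\cite{P} expands the symbol of $T_\beta$ in Fourier series on cubes. The result
is a three-parameter family of quadrilinear model sums with shifted wave
packets. Summing the family takes a new notion of rank, a shifted maximal
function, and size and energy estimates that grow only logarithmically in the
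shifts. The Fourier coefficients decay quadratically, which forces $p>\frac12$.

We discretize before the rough symbol appears. If $A'=f_1$, the form of
$T_\beta$ is the commutator of $A$ with a \emph{trilinear} form, and that form
has an exact wave packet expansion. On each tile we write
\[
A=\text{constant}+\text{linear function}+\text{remainder}.
\]
The constant cancels in the commutator. The linear function turns a wave packet
into another wave packet. The remainders satisfy a Carleson condition, and this
lets their coefficients be estimated as easily as ordinary ones. A single
Carleson estimate, Lemma \ref{affine}, controls both the remainders and all the
sizes. There are no shifts and no quadtiles, and we need neither the
John--Nirenberg inequality nor multilinear interpolation theory.

Theorem \ref{main} contains the Lacey--Thiele theorem, and we prove the
time-frequency estimates that we use. Beyond basic Fourier analysis, only the
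Hardy--Littlewood maximal theorem is taken for granted.

The individual tools have well known sources. Lemma \ref{affine} is a localized
form of the estimates of Dorronsoro \cite{D} and Jones \cite{J} for affine
approximation; Jones used them to bound the Cauchy integral. The tree selection
and its orthogonality argument are those of Lacey and Thiele \cite{LT1,LT2},
arranged as in Muscalu, Tao and Thiele \cite{MTT}. The continuous wave packet
expansion follows Do and Thiele \cite{DT}. Deducing global bounds from one local
estimate follows Benea and Muscalu \cite{BM}; see also \cite{CDO,AG}. Testing
against a negative power of a maximal function, as we do for $p\le1$, is a
familiar device from martingale and weighted theory. Our contribution is the
tile by tile splitting of the commutator, which makes these tools sufficient.

\section{Notation}

Constants implicit in $\lesssim$ may depend on $\beta$, on the exponents and on
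the constants $C_N$ in Definition \ref{tiles}. We write
$\widehat f(\xi)=\int f(x)e^{-ix\xi}dx$ and $\langle f,g\rangle=\int f\bar g$.
An interval $I$ has center $x_I$ and concentric dilates $cI$. For $1\le q<\infty$
put
\[
\chi_I(x)=\Big(1+\frac{(x-x_I)^2}{|I|^2}\Big)^{-1},\qquad
[f]_{q,I}=\sup_{Q\supseteq I}\Big(\frac1{|Q|}\int_Q|f|^q\Big)^{1/q},
\]
where $Q$ runs over intervals. The same supremum over $Q\ni x$ is the maximal
function $M_qf(x)$. We omit the index $q$ when it equals $1$. The number
$[f]_{q,I}$ decreases when $I$ grows, and $[f]_{q,I}\le M_qf$ on $I$. Moreover,
\begin{equation}\label{tails}
\int|f|\chi_I\lesssim|I|\,[f]_I,\qquad
[f]_{q,I}\,\chi_I(x)^{1/2}\lesssim M_qf(x)\quad(x\in\R).
\end{equation}
For the first inequality, sum over the dilates $2^kI$. For the second, extend
$Q\supseteq I$ until it contains $x$; its length grows by a factor of at most
$1+|x-x_I|/|I|$.

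Let $f$ be bounded, with primitive $F$, and let $L_I$ be the affine function that
agrees with $F$ at the endpoints of $I$. Its slope is the mean of $f$ over $I$.
Define
\[
r_If=\frac{F-L_I}{|I|},\qquad
\Delta_I(f)=\sup_{x\in\R}\chi_I(x)^2\,|r_If(x)|.
\]

\section{Symbol}

Throughout, $A$ is a primitive of $f_1$. Let $\Gamma$ be the plane
$\xi_2+\xi_3+\xi_4=0$ with measure $d\xi_2\,d\xi_3$, and write
$\eta=\beta\xi_2+\xi_3$. Up to a constant, the symbol of $T_\beta$ is
$(|\eta+\xi_1|-|\eta|)/\xi_1$. It is thus a divided difference of the symbol of
\[
B(g_2,g_3,g_4)=\int_\Gamma|\eta|\,
\widehat{g_2}(\xi_2)\widehat{g_3}(\xi_3)\widehat{g_4}(\xi_4).
\]

\begin{lemma}\label{commutator}
For Schwartz functions $f_1,\dots,f_4$,
\[
\int T_\beta(f_1,f_2,f_3)f_4
=-\frac1{4\pi}\big(B(f_2,Af_3,f_4)-B(f_2,f_3,Af_4)\big).
\]
\end{lemma}

\begin{proof}
The numerator of the integrand defining $T_\beta$ is Lipschitz and integrable in
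$t$, uniformly in $x$. So the principal value exists, and the truncated
integrals converge boundedly. For Schwartz functions $g_j$ let
\[
h(t)=\int g_2(x+\beta t)g_3(x+t)g_4(x)\,dx
=\frac1{4\pi^2}\int_\Gamma e^{it\eta}\prod_{j=2}^4\widehat{g_j}(\xi_j).
\]
Since $\int(1-\cos t\eta)t^{-2}dt=\pi|\eta|$, we have
$p.v.\int(h(t)-h(0))t^{-2}dt=-\frac1{4\pi}B(g_2,g_3,g_4)$. Apply this to the
Schwartz triples $(f_2,Af_3,f_4)$ and $(f_2,f_3,Af_4)$, which have the same
$h(0)$. Subtract, and use $A(x+t)-A(x)=t\int_0^1f_1(x+\alpha t)\,d\alpha$.
\end{proof}

\section{Discretization}

From now on $j\in\{2,3,4\}$ unless stated otherwise. Put
\[
(b_2,b_3,b_4)=(\beta,1,0),\qquad
\gamma=(\gamma_2,\gamma_3,\gamma_4)=(1,-\beta,\beta-1).
\]
The $b_j$ are distinct, the $\gamma_j$ are nonzero, and
$\sum\gamma_j=\sum b_j\gamma_j=0$. The vector $\gamma$ spans the line $\eta=0$ in
$\Gamma$.

Fix a Schwartz function $\varphi$ with $\widehat\varphi\ge0$,
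$\widehat\varphi(0)>0$ and $\widehat\varphi(\xi)=0$ for
$|\xi|\ge\min|\gamma_j|$. Fix $K_0$ so large that
$K_0|\beta^2-\beta|>1+|\beta|$ and $K_0|b_j-b_k|\ge40$ for $j\ne k$. For
$K=\pm K_0$ define
\[
\varphi^j_{y,\omega,s}(x)=\frac1s\,\varphi\Big(\frac{x-y}s\Big)e^{i\nu_jx},
\qquad \nu_j=\gamma_j\Big(\omega+\frac{Kb_j}s\Big).
\]

\begin{lemma}\label{expansion}
There are constants $C_K$ such that, for Schwartz functions $g_j$,
\[
B(g_2,g_3,g_4)=\sum_{K=\pm K_0}C_K\int_0^\infty\!\!\int_\R\int_\R
\prod_j\langle g_j,\varphi^j_{y,\omega,s}\rangle\,dy\,d\omega\,\frac{ds}s .
\]
\end{lemma}

\begin{proof}
Since $\sum\nu_j=0$, the integral in $y$ equals
$(2\pi)^{-2}\int_\Gamma\prod_j\widehat{g_j}(\xi_j)\widehat\varphi(s\xi_j-s\nu_j)$.
The function
\[
\int_\R\prod_j\widehat\varphi(\xi_j-\gamma_j\omega-Kb_j\gamma_j)\,d\omega
\]
on $\Gamma$ is invariant under translation along $\gamma$, so it has the form
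$\theta(\eta)$. Here $\theta$ is continuous and nonnegative. It is positive at
$K(\beta^2-\beta)$ and supported within distance $1+|\beta|$ of that point, hence
on one side of the origin. Integration in $\omega$ and $s$ produces the symbol
$\int_0^\infty\theta(s\eta)s^{-2}ds$. This is a positive multiple of $|\eta|$ on
one half-line and zero on the other. The two signs of $K$ give the two
half-lines, and Fubini's theorem applies because $\widehat\varphi\ge0$.
\end{proof}

Let $R=10+K_0\max|b_j|$. Fix $v\in[0,1)$ and real numbers $c_j$ with
\begin{equation}\label{offsets}
|c_j|\le R-10,\qquad |c_j-c_k|\ge20\quad(j\ne k).
\end{equation}
All estimates will be uniform in these parameters.

\begin{definition}\label{tiles}
A tile is a pair $P=(I_P,\omega_P)$, where $I_P$ is a dyadic interval and
$|I_P|\omega_P\in\Z+v$. Put $\omega_P^j=\omega_P+c_j/|I_P|$. A $j$-packet on $P$
is a function $\phi_P(x)=e^{i\gamma_j\omega_P^jx}\psi(x)$, where $\psi$ is a
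Schwartz function, $\widehat\psi$ is supported in $\{|\xi|\le|\gamma_j|/|I_P|\}$,
and
\[
|\psi|+|I_P||\psi'|\le C_N|I_P|^{-1}\chi_{I_P}^N\qquad\text{for all }N.
\]
\end{definition}

Multiplication by a polynomial does not enlarge Fourier support. Therefore, up
to a change of the $C_N$,
\begin{equation}\label{stable}
\frac{x-x_{I_P}}{|I_P|}\,\phi_P\quad\text{and}\quad
\chi_J^{-1}\phi_P\ \ (J\supseteq I_P)\quad\text{are again $j$-packets on $P$.}
\end{equation}

Given a finite set $\bP$ of tiles and $j$-packets $\phi_P^j$, define
\[
\Lambda_\bP=\sum_{P\in\bP}|\langle f_2,\phi_P^2\rangle|\,
\big|\langle Af_3,\phi_P^3\rangle\langle f_4,\phi_P^4\rangle
-\langle f_3,\phi_P^3\rangle\langle Af_4,\phi_P^4\rangle\big|.
\]
Insert Lemma \ref{expansion} into Lemma \ref{commutator}, combine the two terms
under the integral sign, and take absolute values. Each point $(y,\omega,s)$ can
be written uniquely as
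\[
y=x_I+u|I|,\qquad \omega=(n+v)/|I|,\qquad s=\rho|I|,
\]
with $I$ dyadic, $n\in\Z$ and $(u,v,\rho)\in[-\frac12,\frac12)\times[0,1)\times[1,2)$.
Then $dy\,d\omega\,ds/s=du\,dv\,d\rho/\rho$. For fixed $K,u,v,\rho$, the numbers
$c_j=Kb_j/\rho$ satisfy \eqref{offsets}, and $\varphi^j_{y,\omega,s}$ is a
$j$-packet on $(I,\omega)$ with uniform constants. Hence
\begin{equation}\label{reduction}
\Big|\int T_\beta(f_1,f_2,f_3)f_4\Big|\lesssim\sup\Lambda_\bP,
\end{equation}
where the supremum is over the parameters, the packets and the finite sets $\bP$.

\section{Discrete Operator}

Write $[f]_{q,\bP}=\max_{P\in\bP}[f]_{q,I_P}$. The following local estimate is
proved in Section \ref{proofdiscrete}.

\begin{theorem}\label{local}
Let $q_1=1$, and let $q_2,q_3,q_4\in[1,\infty)$ satisfy
\begin{equation}\label{admissible}
\sum_{j=2}^4\max\Big(\frac1{q_j},\frac12\Big)<2 .
\end{equation}
If $f_1,\dots,f_4$ are bounded and all $I_P$, $P\in\bP$, lie in a dyadic interval
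$I_0$, then
\[
\Lambda_\bP\lesssim|I_0|\prod_{j=1}^4[f_j]_{q_j,\bP}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $p_4=p'$ if $p>1$, and $p_4=\infty$ if $p\le1$. Then \eqref{admissible} holds
with $p_j$ in place of $q_j$. Indeed, each term is less than $1$, so this is clear
if at most one term exceeds $\frac12$. Otherwise $p\le1$, and the sum is
$\frac1{p_2}+\frac1{p_3}+\frac12<2$. We can thus choose $q_j<p_j$ satisfying the
hypotheses of Theorem \ref{local}.

Put $m=4$ if $p>1$ and $m=3$ if $p\le1$, and let $G=\prod_{j=1}^mM_{q_j}f_j$. We
may assume that no $f_j$ vanishes identically. For $n\in\Z^m$ let
$\lambda_n=2^{n_1+\dots+n_m}$ and
\begin{align*}
\bP_n&=\{P\in\bP:\ 2^{n_j}\le[f_j]_{q_j,I_P}<2^{n_j+1}\text{ for }1\le j\le m\},\\
E_n&=\{x:\ M_{q_j}f_j(x)\ge2^{n_j}\text{ for }1\le j\le m\}.
\end{align*}
The maximal intervals $I_0$ among the $I_P$, $P\in\bP_n$, are disjoint subsets of
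$E_n$. We will apply Theorem \ref{local} to the tiles of $\bP_n$ under each $I_0$.
Summing geometric series pointwise shows that
$\sum_n\lambda_n^t|E_n|\lesssim_t\int G^t$ for every $t>0$.

If $p>1$, Theorem \ref{local}, H\"older's inequality and the maximal theorem give
\[
\Lambda_\bP\lesssim\sum_n\lambda_n|E_n|\lesssim\int G
\lesssim\prod_{j=1}^4\|f_j\|_{p_j}.
\]
We conclude by \eqref{reduction} and duality.

Now let $p\le1$. The function $G$ is positive, and it is continuous because the
maximal function of a Lipschitz function is Lipschitz. Take $f_4\in C_c^\infty$
with $|f_4|\le G^{p-1}$. For each $I_0$ as above, \eqref{tails} gives
$G\gtrsim\lambda_n\chi_{I_0}^{3/2}$ on $\R$, so
$|f_4|\chi_{I_0}^2\lesssim\lambda_n^{p-1}$. Replace $f_4$ by $f_4\chi_{I_0}^2$ and
$\phi_P^4$ by $\chi_{I_0}^{-2}\phi_P^4$. This leaves the summands unchanged and is
allowed by \eqref{stable}. Theorem \ref{local} now gives
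\[
\Lambda_\bP\lesssim\sum_n\lambda_n\lambda_n^{p-1}|E_n|\lesssim\int G^p.
\]
Write $T=T_\beta(f_1,f_2,f_3)$. Using \eqref{reduction} and taking the supremum
over $f_4$, we get $\int|T|G^{p-1}\lesssim\int G^p$. By H\"older's inequality,
\[
\int|T|^p\le\Big(\int|T|G^{p-1}\Big)^p\Big(\int G^p\Big)^{1-p}
\lesssim\int G^p\lesssim\prod_{j=1}^3\|f_j\|_{p_j}^p.\qedhere
\]
\end{proof}

\section{Trees and Tile Norms}

\begin{definition}
For a dyadic interval $J$ and $\xi\in\R$, the tree with top $(J,\xi)$ and its
lacunary parts are
\begin{align*}
\cT(J,\xi)&=\{P:\ I_P\subseteq J,\ |I_P||\omega_P-\xi|\le R\},\\
\cT_j^\pm(J,\xi)&=\{P\in\cT(J,\xi):\ \pm|I_P|(\omega_P^j-\xi)\ge10\}.
\end{align*}
Given a nonnegative function $a_j$ on a finite set $\bQ$ of tiles, let
\[
\size_j(\bQ)=\sup_{J,\xi,\pm}\Big(\frac1{|J|}
\sum_{P\in\bQ\cap\cT_j^\pm(J,\xi)}|I_P|\,a_j(P)^2\Big)^{1/2}.
\]
\end{definition}

A tree contains $O(1)$ tiles with any given interval. Every tile $P$ belongs to
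$\cT_j^+(I_P,\omega_P^j-10/|I_P|)$, so $a_j(P)\le\size_j(\bQ)$ for $P\in\bQ$. By
\eqref{offsets}, each tile of a tree lies in $\cT_j^+\cup\cT_j^-$ for at least two
values of $j$. Using Cauchy--Schwarz in those two factors and the pointwise bound
in the third, we obtain
\begin{equation}\label{tree}
\sum_{P\in\bQ\cap\cT(J,\xi)}|I_P|\,a_2(P)a_3(P)a_4(P)
\lesssim|J|\prod_j\size_j(\bQ).
\end{equation}

\section{Proof of Discrete Operator Theorem}\label{proofdiscrete}

We rely on three lemmas, proved in Sections \ref{secaffine}, \ref{secsize} and
\ref{secenergy}.

\begin{lemma}\label{affine}
Let $f$ be bounded, and let $\mathcal I$ be a finite set of dyadic subintervals
of an interval $J$ with $[f]_I\le\delta$ for all $I\in\mathcal I$. Then
\[
\sum_{I\in\mathcal I}|I|\,\Delta_I(f)^2\lesssim\delta^2|J|.
\]
\end{lemma}

In the other two lemmas $\bP$ and $I_0$ are as in Theorem \ref{local}, and
\begin{equation}\label{normal}
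[f_1]_\bP=1,\qquad |f_j|\le1,\qquad \delta_j:=[f_j]_\bP\in(0,1]\quad(j=2,3,4).
\end{equation}
The function $a_j$ on $\bP$ is of one of two kinds,
\[
\text{smooth: } a_j(P)=|\langle f_j,\phi_P\rangle|,\qquad
\text{rough: } a_j(P)=|\langle(r_{I_P}f_1)f_j,\phi_P\rangle|,
\]
where the $\phi_P$ are $j$-packets.

\begin{lemma}\label{sizelemma}
For either kind, $\size_j(\bP)\lesssim\delta_j$.
\end{lemma}

\begin{lemma}\label{energylemma}
For either kind, if $\bQ\subseteq\bP$, $\lambda>0$ and $\size_j(\bQ)\le2\lambda$,
then there are trees $\cT(J_k,\xi_k)$ with
\[
\sum_k|J_k|\lesssim\lambda^{-2}\delta_j|I_0|,\qquad
\size_j\Big(\bQ\setminus\bigcup_k\cT(J_k,\xi_k)\Big)\le\lambda .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{local}]
Choose $\alpha_j>\max(1/q_j,1/2)$ with $\alpha_2+\alpha_3+\alpha_4<2$. We first
show that \eqref{normal} implies
\begin{equation}\label{restricted}
\Lambda_\bP\lesssim|I_0|\,\delta_2^{\alpha_2}\delta_3^{\alpha_3}\delta_4^{\alpha_4}.
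\end{equation}

Fix $P\in\bP$ and write $I=I_P$. The mean $\mu_I$ of $f_1$ over $I$ satisfies
$|\mu_I|\le1$, and
\[
A(x)=\text{constant}+|I|\Big(\mu_I\,\frac{x-x_I}{|I|}+r_If_1(x)\Big).
\]
The expression
$\langle Af_3,\phi_P^3\rangle\langle f_4,\phi_P^4\rangle
-\langle f_3,\phi_P^3\rangle\langle Af_4,\phi_P^4\rangle$
is linear in $A$ and vanishes when $A$ is constant. By \eqref{stable}, the factor
$(x-x_I)/|I|$ can be absorbed into a packet. Thus $\Lambda_\bP$ is at most the
total of four sums of the form
\[
S=\sum_{P\in\bP}|I_P|\,a_2(P)a_3(P)a_4(P),
\]
in which every $a_j$ is smooth or rough.

By Lemma \ref{sizelemma}, $\size_j(\bP)\le C\delta_j\le C\delta_j^{1/2}$. Repeated
use of Lemma \ref{energylemma}, for $j=2,3,4$ in turn, gives sets
$\bP=\bP^0\supseteq\bP^1\supseteq\cdots$ such that
\[
\size_j(\bP^n)\le C\delta_j^{1/2}\min(\delta_j^{1/2},2^{-n})
\]
and $\bP^n\setminus\bP^{n+1}$ is covered by trees with
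$\sum|J_k|\lesssim4^n|I_0|$. A tile that belongs to every $\bP^n$ contributes
nothing. Let $\delta=\min\delta_j$ and $\kappa=\sum(\alpha_j-\frac12)<\frac12$.
Then \eqref{tree} gives
\[
S\lesssim|I_0|(\delta_2\delta_3\delta_4)^{1/2}\sum_{n\ge0}\min(\delta^{1/2},2^{-n})
\lesssim|I_0|(\delta_2\delta_3\delta_4)^{1/2}\delta^\kappa .
\]
Since $\delta^\kappa\le\prod\delta_j^{\alpha_j-1/2}$, this proves
\eqref{restricted}.

In general, normalize $[f_j]_{q_j,\bP}=1$ for $1\le j\le4$. For $j\ge2$ write
$f_j=\sum_{n\ge0}2^nf_{j,n}$, where the $n$-th term is the restriction of $f_j$ to
$\{2^{n-1}<|f_j|\le2^n\}$ if $n\ge1$, and to $\{|f_j|\le1\}$ if $n=0$. Then
$|f_{j,n}|\le1$ and $[f_{j,n}]_\bP\lesssim2^{-nq_j}$. As $\Lambda_\bP$ is
sublinear in each function, \eqref{restricted} yields
\[
\Lambda_\bP\lesssim|I_0|\prod_{j=2}^4\sum_{n\ge0}2^{n(1-q_j\alpha_j)}
\lesssim|I_0|.\qedhere
\]
\end{proof}

\section{Estimates for affine approximation}\label{secaffine}

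\begin{proof}[Proof of Lemma \ref{affine}]
We use the three dyadic grids
\[
\{2^l(n+(-1)^l\sigma+[0,1)):\ l,n\in\Z\},\qquad \sigma=0,\tfrac13,\tfrac23.
\]
Let $e(Q)=\sup_Q|r_Qf|$. We first show that a finite family $\cQ$ from one grid,
with $[f]_Q\le\delta$ for all $Q\in\cQ$, satisfies
\begin{equation}\label{notails}
\sum_{Q\in\cQ}|Q|\,e(Q)^2\lesssim\delta^2\Big|\bigcup\cQ\Big|.
\end{equation}
We may assume that $\cQ$ has a single maximal element $Q_0$ and contains every
grid interval between one of its members and $Q_0$. Call $S$ a leaf if it is a
half of a member of $\cQ$ but is not in $\cQ$. The leaves partition $Q_0$, and the
mean of $|f|$ over a leaf is at most $2\delta$.

For $S\in\cQ$ let $f_S$ be the projection of $f$ onto the Haar function of $S$.
For a leaf $S$ let $f_S=(f-\frac1{|S|}\int_Sf)1_S$. Put $w_S=\|f_S\|_1/|S|$. On
leaves, $w_S\le4\delta$. For $S\in\cQ$ we have $w_S^2|S|=\|f_S\|_2^2$, and $f_S$ is
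unchanged if $f$ is replaced on each leaf by its mean. Bessel's inequality
therefore gives
\[
\sum_Sw_S^2|S|\lesssim\delta^2|Q_0|,
\]
where $S$ runs over members and leaves.

On $Q\in\cQ$ we have $f-\frac1{|Q|}\int_Qf=\sum_{S\subseteq Q}f_S$. Each $f_S$ has
a primitive that vanishes outside $S$ and is bounded by $w_S|S|$. Hence
$|r_Qf(x)|\le\sum_{x\in S\subseteq Q}w_S|S|/|Q|$ for $x\in Q$. The intervals in
this sum have distinct dyadic lengths, so Cauchy--Schwarz gives
\[
|Q|\,e(Q)^2\lesssim\sum_{S\subseteq Q}w_S^2|S|\Big(\frac{|S|}{|Q|}\Big)^{1/2}.
\]
Summing over $Q$ proves \eqref{notails}.

It remains to include the tails. For $I\in\mathcal I$ and $k\ge0$, one of the grids
contains an interval $Q=Q_k(I)\supseteq2^kI$ of length $2^{k+2}|I|$. This is
because, at that length, the endpoints from the three grids are spaced more than
$2^k|I|$ apart. The affine function $L_I-L_Q$ is at most $|Q|e(Q)$ in modulus at
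the endpoints of $I$, and so it is $O(2^k|Q|e(Q))$ on $Q$. Thus
$|r_If|\lesssim4^ke(Q)$ on $2^kI$. Since $\chi_I^2\lesssim16^{-k}$ outside
$2^{k-1}I$,
\[
\Delta_I(f)^2\lesssim\sum_{k\ge0}16^{-k}e(Q_k(I))^2 .
\]
For fixed $k$, the intervals $I$ with a given $Q_k(I)=Q$ are disjoint subsets of
$Q$. Also $[f]_Q\le\delta$ and $Q\subseteq2^{k+4}J$. Applying \eqref{notails} in
each grid, we get $\sum_I|I|\,e(Q_k(I))^2\lesssim2^k\delta^2|J|$. Now sum over $k$.
\end{proof}

\section{Size estimates}\label{secsize}

\begin{proof}[Proof of Lemma \ref{sizelemma}]
Fix a top $(J,\xi)$, let $P\in\bP\cap\cT_j^\pm(J,\xi)$, and write $I=I_P$. In the
rough case, \eqref{tails} gives
\[
a_j(P)\le\Delta_I(f_1)\int\chi_I^{-2}|f_j||\phi_P|\lesssim\delta_j\,\Delta_I(f_1).
\]
In the smooth case put $g=e^{-i\gamma_j\xi x}f_j$ and
$\Phi=e^{-i\gamma_j\xi x}\phi_P$. Since $10\le|I||\omega_P^j-\xi|\le2R$, we have
$\int\Phi=0$ and $|\Phi'|\lesssim|I|^{-2}\chi_I^3$. The derivative of $|I|r_Ig$
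differs from $g$ by a constant, so integration by parts gives
\[
a_j(P)=|\langle g,\Phi\rangle|=|I|\,|\langle r_Ig,\Phi'\rangle|\lesssim\Delta_I(g).
\]
Each interval occurs $O(1)$ times in the tree, and $[f_1]_I\le1$,
$[g]_I\le\delta_j$. In both cases Lemma \ref{affine} gives
$\sum_P|I_P|a_j(P)^2\lesssim\delta_j^2|J|$.
\end{proof}

\section{Energy estimates}\label{secenergy}

\begin{proof}[Proof of Lemma \ref{energylemma}]
Write $a=a_j$. We select trees one at a time. At step $k$, consider the tops
$(J,\xi)$ for which the remaining tiles of $\bQ$ in $\cT_j^+(J,\xi)$ satisfy
$\sum|I_P|a(P)^2>\lambda^2|J|$. If there are none, stop. Otherwise choose such a
top $(J_k,\xi_k)$ with $\xi_k$ maximal. This is possible because only finitely many
$J$ qualify and the qualifying $\xi$ form a compact set. Let $\bU_k$ be the set of
remaining tiles in $\cT_j^+(J_k,\xi_k)$, and remove the whole tree
$\cT(J_k,\xi_k)$. The process terminates, the $\bU_k$ are disjoint, and
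$\xi_1\ge\xi_2\ge\cdots$.

Afterwards do the same with $\cT_j^-$, choosing $\xi_k$ minimal. What is left has
size at most $\lambda$. The two stages are mirror images, so we treat the first.
With $\bU=\bigcup\bU_k$,
\begin{equation}\label{X}
\lambda^2\sum_k|J_k|\le X:=\sum_{P\in\bU}|I_P|\,a(P)^2,
\end{equation}
and it suffices to prove that $X\lesssim\delta_j|I_0|$.

\medskip\noindent\emph{The rough case.}
Fix $I$. The functions $\chi_I^{-3}\phi_P$ with $I_P=I$ have $L^2$ norms
$O(|I|^{-1/2})$, and their Fourier supports have bounded overlap. By Plancherel's
theorem and \eqref{tails},
\[
\sum_{P\in\bP:\,I_P=I}|I|\,a(P)^2\lesssim\|\chi_I^3(r_If_1)f_j\|_2^2
\lesssim\delta_j|I|\,\Delta_I(f_1)^2 .
\]
Sum over $I$ and apply Lemma \ref{affine}.

\medskip\noindent\emph{The smooth case.}
Put $f=f_j\chi_{I_0}$, and replace $\phi_P$ by $\chi_{I_0}^{-1}\phi_P$ using
\eqref{stable}. Then $a(P)=|\langle f,\phi_P\rangle|$, and
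$\|f\|_2^2\lesssim\delta_j|I_0|$ by \eqref{tails}. Let
$H=\sum_{P\in\bU}|I_P|\langle f,\phi_P\rangle\phi_P$, so that
$X=\langle f,H\rangle\le\|f\|_2\|H\|_2$. It is enough to show that
$\|H\|_2^2\lesssim X$.

Let $I,I',I''$ denote the intervals of tiles $P,P',P''$. Suppose $|I'|\le|I|$. Then
$\langle\phi_P,\phi_{P'}\rangle=0$ unless $|\omega_P^j-\omega_{P'}^j|\le2/|I'|$.
Since $\chi_I(x)\chi_{I'}(x)\lesssim\chi_I(x')$ for $x\in\R$ and $x'\in I'$, we
also have
\begin{equation}\label{inner}
|I||I'|\,|\langle\phi_P,\phi_{P'}\rangle|\lesssim\int_{I'}\chi_I^2 .
\end{equation}
Expand $\|H\|_2^2$. A given $P$ interacts with $O(1)$ tiles over each interval of
length comparable to $|I|$. So \eqref{inner} and
$2a(P)a(P')\le a(P)^2+a(P')^2$ show that the pairs with
$\frac1{2R}<|I'|/|I|<2R$ contribute $O(X)$.

For the other pairs we use the order of selection. We claim that for
$P\in\bU_k$ and $P'\in\bU_l$,
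\begin{equation}\label{disjoint}
|I'|\le\frac{|I|}{2R}\quad\text{and}\quad
|\omega_P^j-\omega_{P'}^j|\le\frac4{|I'|}
\quad\Longrightarrow\quad I'\cap J_k=\emptyset .
\end{equation}
Indeed, $|\omega_P^j-\xi_k|\le2R/|I|\le1/|I'|$, so
$|I'||\omega_{P'}^j-\xi_k|\le5$. On the other hand
$|I'|(\omega_{P'}^j-\xi_l)\ge10$. Hence $\xi_l<\xi_k$, so $l>k$, and $P'$ was not
removed at step $k$. But $|I'||\omega_{P'}-\xi_k|\le5+|c_j|\le R$, so
$I'\not\subseteq J_k$. Both intervals are dyadic and $|I'|<|J_k|$, and the claim
follows.

Fix $P\in\bU_k$. Let $N(P)$ be the set of $P'\in\bU$ with $|I'|\le|I|/(2R)$ and
$\langle\phi_P,\phi_{P'}\rangle\ne0$. By \eqref{disjoint}, their intervals avoid
$J_k$. If $P',P''\in N(P)$ and $|I''|\le|I'|/(2R)$, then
$|\omega_{P'}^j-\omega_{P''}^j|\le4/|I''|$, and \eqref{disjoint} applied to
$P',P''$ gives $I'\cap I''=\emptyset$. Each interval belongs to $O(1)$ tiles of
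$N(P)$. Consequently
\[
\sum_{P'\in N(P)}1_{I'}\lesssim1_{\R\setminus J_k}.
\]
Since $a\le2\lambda$ on $\bQ$, it follows from \eqref{inner} that the pairs of
incomparable lengths contribute at most a constant times
\[
\lambda^2\sum_k\sum_{P\in\bU_k}\int_{\R\setminus J_k}\chi_{I_P}^2
\lesssim\lambda^2\sum_k\sum_{\substack{I\subseteq J_k\\ I\text{ dyadic}}}
|I|\Big(1+\frac{\operatorname{dist}(I,\R\setminus J_k)}{|I|}\Big)^{-3}
\lesssim\lambda^2\sum_k|J_k|.
\]
In the last step, the intervals of length $2^{-n}|J_k|$ contribute
$O(2^{-n}|J_k|)$. By \eqref{X} the right-hand side is at most $X$. Thus
$\|H\|_2^2\lesssim X$, which completes the proof.
\end{proof}

\end{document}
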